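# Primordial magnetogenesis after a stiff bounce: an exact solution with backreaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study magnetic field generation by a coupling $f(\phi)F_{\mu\nu}F^{\mu\nu}$ in a bouncing model whose expansion begins with a stiff era. We keep the force that the electromagnetic field exerts on the homogeneous scalar. For $f\propto e^{\phi/\Lambda}$ we solve this nonlinear problem in closed form. In a stiff background, the comoving number of photons above any wavenumber is $N=N_*\ln(1+N_T/N_*)$, where $N_T$ is its value without backreaction and $N_*=8\Lambda^2a^3H/\pi$. Power-law seeds saturate at $B_\lambda\propto k^{1/2}$, with an amplitude independent of the height of the coupling. For steep couplings we also allow the scalar to dominate the expansion. Its kinetic energy is then fully converted into radiation, with a semicircular spectrum for weak seeds. We further show that the known Gaussian solutions overclose the universe over much of their parameter range, and give a coupling that produces a scale-invariant nanogauss field in the same background with negligible backreaction.

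## 1. Introduction

A time-dependent gauge kinetic function amplifies the electromagnetic vacuum [1]. In inflation, this mechanism is limited by strong coupling and backreaction [2], which has motivated its study in bouncing models [3–7].

Bomfim, Frion, Pinto-Neto and Vitenti [8] examined it in the scalar-field quantum bounce of Ref. [9]. They integrated the mode equations numerically, with a prescribed scalar trajectory, for a Gaussian and a Cauchy coupling. Only the Gaussian gave fields of cosmological interest. It reached $1$ nG at $1$ Mpc, with a blue spectrum and an amplitude exponentially sensitive to the parameters. They concluded that backreaction is negligible.

In Refs. [3–8], backreaction is a condition checked after the modes have been computed. Where it has been included in the dynamics, this was done through attractor solutions for super-Hubble modes during inflation [10], or numerically [11,12]. Ref. [13] gives a recent overview. We know of no closed-form solution for the backreacted spectrum.

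This paper gives two such solutions, within the usual approximation that the scalar remains homogeneous. The first holds in a stiff background, for any slope of the coupling and any growing-mode seed spectrum. The second holds for steep couplings and arbitrary nondegenerate initial data, and covers a scalar that dominates the energy density. We also obtain the infrared spectrum of every single-hump coupling, which explains the numerical findings of Ref. [8] and shows where they are inconsistent.

The tools come from integrable systems. We use Gelfand–Levitan dressing in the operator form of Ref. [14]. The determinants that appear were studied by Tracy and Widom [15] and by Ruzza [16], whose work contains a version of our Eq. (15). The late-time limit adapts the variational method for Christoffel functions [17]. The conserved quantity of Sec. 4.4 is an analogue of the Lax invariant of Dicke–Gaudin models, where such invariants are used to identify late-time states [18]. What is new is that the backreaction equations have this structure, and the spectra that follow from it.

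Section 2 fixes the background. Section 3 presents the equations and the seeds left by the bounce. Section 4 contains the exact solutions and the resulting amplitudes. We discuss them in Sec. 5 and conclude in Sec. 6.

## 2. The background

We use Heaviside–Lorentz units with $\hbar=c=1$. The reduced Planck mass is $M_p$, and primes denote derivatives with respect to conformal time $\eta$.

In the model of Ref. [9], a scalar field behaves as dust early in the contraction, as stiff matter around the bounce, and as dark energy at late times. Between the short quantum phase and the dark energy phase its potential is negligible, and

$$a^2\propto\eta,\qquad aH=\frac1{2\eta},\qquad \varphi\equiv\frac{\phi}{\sqrt6M_p}\simeq-\ln\frac a{a_b}. \tag{1}$$

Ref. [8] follows this era for about 43 e-folds and identifies its end with the present. There is no charged plasma. We adopt the same conventions when quoting numbers.

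The field coupled to the photon may be the one that drives the expansion, as in Ref. [8], or a second massless field. We write $\epsilon$ for the fraction of the stiff energy that it initially carries.

Einstein's equations give $(a^2)''=a^4(\rho-P)/M_p^2$. The stiff component does not contribute to the right-hand side. An electromagnetic energy fraction $\Omega_{\rm EM}\ll1$ therefore changes $(a^2)'$ by a relative amount $\Omega_{\rm EM}/2$ per unit of $\ln\eta$.

## 3. The Electromagnetic Sector

### 3.1 Equations of Motion and Power Spectra

We take $\mathcal L=-\tfrac14f(\phi)F_{\mu\nu}F^{\mu\nu}$, so our $f$ is four times that of Ref. [8], and Maxwell theory is $f=1$. A transverse mode $A$ has momentum $\Pi=fA'$. The variables $e=\Pi/\sqrt f$ and $b=k\sqrt f\,A$ obey

$$e'=-qe-kb,\qquad b'=ke+qb,\qquad q\equiv\frac{f'}{2f}. \tag{2}$$

We denote the transfer matrix of this system by $\mathcal M(k)$.

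Summing over polarizations, define

$$S_E=\frac{k^2}{\pi^2}\langle|e|^2\rangle,\qquad S_B=\frac{k^2}{\pi^2}\langle|b|^2\rangle,\qquad S_X=\frac{k^2}{\pi^2}{\rm Re}\langle eb^*\rangle .$$

These spectra satisfy

$$S_E'=-2qS_E-2kS_X,\qquad S_B'=2qS_B+2kS_X,\qquad S_X'=k(S_E-S_B). \tag{3}$$

The comoving energy per unit $k$ is $u=(S_E+S_B)/2$. The comoving number of photons above $k$ is $N(k)=\int_k^\infty u(l)\,dl/l$. The magnetic amplitude is $B_\lambda^2=kS_B/a^4$, and we write $B_\lambda\propto k^{n_B}$.

Where $f\propto e^{\phi/\Lambda}$ we have $q=\phi'/2\Lambda$, and the Klein–Gordon equation becomes

$$(Kq)'=\int_0^\infty(S_E-S_B)\,dk,\qquad K\equiv4\Lambda^2a^2. \tag{4}$$

The comoving kinetic energy of the scalar is $Kq^2/2$.

Equations (3) and (4) are the standard homogeneous backreaction equations [11–13]. We treat the amplified modes as a classical random field of finite energy and omit the unamplified ultraviolet vacuum. Setting the right-hand side of Eq. (4) to zero gives the *test-field* approximation.

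### 3.2 Initial Conditions from the Bounce

**Single-hump couplings.** Let $f\ge1$ first increase and then decrease on an interval of conformal length $T$, and set $L=\int f\,d\eta$. Iterating $A'=\Pi/f$ and $\Pi'=-k^2fA$, the coefficient of the initial $A$ in the final $\Pi$ is

$$\sum_{n\ge0}(-k^2)^{n+1}\int_{t_1<\dots<t_{2n+1}}\frac{f_1f_3\cdots f_{2n+1}}{f_2f_4\cdots f_{2n}},\qquad f_j=f(t_j).$$

Each factor in the denominator is at least the smaller of its two neighbours. Pair it with the neighbour farther from the largest factor in the numerator. The integrand is then at most $\max_jf_j\le\sum_jf_j$, and symmetrization bounds the integral by $LT^{2n}/(2n)!$. The coefficient is therefore

$$-k^2L(1+\theta),\qquad|\theta|\le\cosh kT-1. \tag{5}$$

Suppose the endpoint values $f_\pm$ are of order one. For $kT\lesssim1$, the same estimate bounds the other entries of $\mathcal M$ by $O(1+k^2LT)$. The occupation number produced from the vacuum, $n_k=({\rm tr}\,\mathcal M^T\mathcal M-2)/4$, is then

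$$n_k\simeq\frac{k^2L^2}{4f_-f_+},\qquad L^{-1}\ll k\ll T^{-1}. \tag{6}$$

Since $\|\mathcal M^{\pm1}\|\le\exp\int|q|\,d\eta$, monotone tails outside the interval change this by a factor of at most about $f_-f_+$. After Hubble entry $B_\lambda^2\propto k^4n_k$, so $n_B=3$ whatever the shape of the hump.

**Exponential flank.** Now let $f\propto e^{\phi/\Lambda}$ after a time $\eta_1$ in the stiff expansion. For a test field,

$$f=f_1\left(\frac{\eta}{\eta_1}\right)^{-p},\qquad q=q^0\equiv-\frac p{2\eta},\qquad \epsilon=\frac{2p^2\Lambda^2}{3M_p^2}. \tag{7}$$

The growing solution of Eq. (2) is

$$(e^0,b^0)=\sqrt{\frac{\pi k\eta}2}\,\big(J_\nu(k\eta),J_{\nu+1}(k\eta)\big),\qquad\nu=\frac{p-1}2. \tag{8}$$

For $p>1$ and $k\eta_1\ll1$, the decaying solution has relative amplitude at most $O\big((k\eta_1)^{p-1}\big)$, and we drop it. Then $S_E=2u_T(e^0)^2$ and $S_B=2u_T(b^0)^2$, where $u_T$ is the final test-field spectrum. Matching to the conserved super-Hubble momentum $\Pi_k$ gives

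$$u_T(k)=\frac{k^2|\Pi_k|^2}{2\pi^3f_1}\,\Gamma\!\Big(\frac{p+1}2\Big)^2\Big(\frac2{k\eta_1}\Big)^p. \tag{9}$$

If $f$ was constant through the bounce, $|\Pi_k|^2=kf_1/2$. If it passed through a hump, Eq. (5) gives $|\Pi_k|^2\propto k^3L^2$. In both cases $u_T\propto k^{-r}$, with $r=p-3$ and $r=p-5$ respectively, up to a cutoff near $1/\eta_1$.

Below, $u_T$ is arbitrary. We assume backreaction is negligible at $\eta_1$ and impose the seeds as a boundary condition at $\eta\to0$.

## 4. Exact Analysis of Perturbations

### 4.1 Modes

Let $K=K'\eta$ with $K'$ constant, and let $p>0$. Let $u_T\ge0$ have support ending at $k_{\max}<\infty$, with $\int k^pu_T\,dk<\infty$. Define

$$N_*=\frac{K'}\pi=\frac8\pi\Lambda^2a^3H,\qquad N_T(k)=\int_k^\infty u_T(l)\frac{dl}l,\qquad s(k)=\frac{N_T(k)}{N_*}.$$

Note that $N_*$ is constant in the stiff era. Introduce the kernel

$$P_e(k,l)=\frac2\pi\int_0^\eta e^0(k,t)\,e^0(l,t)\,dt,$$

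and define $P_b$ in the same way from $b^0$. Let $\mathsf P_e$ and $\mathsf P_b$ be the operators with these kernels on $L^2(s\,dk)$, whose inner product we write as $\langle\cdot,\cdot\rangle$. They are positive. They are also trace class, because $\int k^ps\,dk<\infty$ by Fubini's theorem. Set $D_{e,b}=\ln\det(1+\mathsf P_{e,b})$.

**Result I.** *Equations (2) and (4), with $S_E=2u_Te^2$ and $S_B=2u_Tb^2$, have a unique solution such that $\eta q\to-p/2$ and $(e,b)/e^0\to(1,0)$, uniformly in $k\le k_{\max}$, as $\eta\to0$. It exists for all $\eta>0$ and is given by*

$$e=(1+\mathsf P_e)^{-1}e^0,\qquad b=(1+\mathsf P_b)^{-1}b^0,\qquad f\propto\eta^{-p}\left[\frac{\det(1+\mathsf P_e)}{\det(1+\mathsf P_b)}\right]^2. \tag{10}$$

*For every $0<k<k_{\max}$, the averages of $S_E$ and $S_B$ over $(0,\eta)$ both converge as $\eta\to\infty$ to*

$$\boxed{\;u(k)=\frac{u_T(k)}{1+N_T(k)/N_*},\qquad\text{so that}\qquad N(k)=N_*\ln\Big(1+\frac{N_T(k)}{N_*}\Big).\;} \tag{11}$$

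The proof occupies the rest of this subsection and the next two. We first check the mode equations.

Equation (2) gives $[b^0(k)e^0(l)]'=k\,e^0(k)e^0(l)-l\,b^0(k)b^0(l)$. Integrating from $\eta=0$,

$$kP_e(k,l)-lP_b(k,l)=\frac2\pi\,b^0(k)e^0(l). \tag{12}$$

The derivative $\mathsf P_e'=\frac2\pi e^0\langle e^0,\cdot\rangle$ has rank one. Hence $D_e'=\frac2\pi\langle e^0,e\rangle$, and likewise $D_b'=\frac2\pi\langle b^0,b\rangle$. Using Eq. (12), and the same equation with $k\leftrightarrow l$, we find

$$(1+\mathsf P_e)(kb)=kb^0+D_b'e^0,\qquad(1+\mathsf P_b)(ke)=ke^0-D_e'b^0. \tag{13}$$

Differentiating the first two equations of (10) gives

$$(1+\mathsf P_e)e'=-(q^0+D_e')e^0-kb^0,\qquad(1+\mathsf P_b)b'=(q^0-D_b')b^0+ke^0 .$$

Eliminate $kb^0$ and $ke^0$ with Eq. (13) and invert the operators. The result is Eq. (2) with

$$q=q^0+D_e'-D_b', \tag{14}$$

which is the $f$ stated in Eq. (10).

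As $\eta\to0$, $|P_{e,b}(k,l)|\le C(kl)^{p/2}\eta^{p+1}$. Hence $e/e^0=1+O(\eta^{p+1})$, $b/e^0=O(\eta)$ and $q-q^0=O(\eta^p)$, so the boundary conditions hold.

### 4.2 Backreaction

We now check Eq. (4). Let $R_e$ be the kernel of $1-(1+\mathsf P_e)^{-1}$. Its $\eta$-derivative is $\frac2\pi e(k)e(l)$, so

$$R_e(k,k)=\frac2\pi\int_0^\eta e(k,t)^2dt .$$

Regard $v_k(t)=\sqrt{2/\pi}\,e^0(k,t)$ as a vector in $L^2(0,\eta)$, and set $\mathcal G=\int s(k)|v_k\rangle\langle v_k|\,dk$. The operators $\mathcal G$ and $\mathsf P_e$ have the form $V^*V$ and $VV^*$. Therefore

$$D_e=\ln\det(1+\mathcal G),\qquad R_e(k,k)=\langle v_k|(1+\mathcal G)^{-1}|v_k\rangle .$$

The function $e^0$ depends only on $kt$. Rescaling $t$ to the interval $(0,1)$ and inserting the definition of $s$ turns $\mathcal G$ into

$$\frac1{N_*}\int\frac{dl}l\,u_T(l)\int_0^{l\eta}|v_x\rangle\langle v_x|\,dx .$$

Here $\eta$ appears only in the upper limit, so this operator is differentiable in trace norm. Jacobi's formula then gives

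$$\eta D_e'=\frac1{N_*}\int u_T(k)R_e(k,k)\,dk=\frac1{K'}\int_0^\eta dt\int S_E(k,t)\,dk. \tag{15}$$

The same identity holds with $e$ replaced by $b$ and $S_E$ by $S_B$. Multiplying Eq. (14) by $K=K'\eta$,

$$Kq=-\frac{pK'}2+\int_0^\eta dt\int(S_E-S_B)\,dk,$$

which is Eq. (4). As a by-product, the total comoving magnetic energy at any time is $\frac12K'(\eta D_b')'$.

For uniqueness, let $e^0\simeq c(k\eta)^{p/2}$ at small $k\eta$, and write

$$y=2\int_0^\eta(q-q^0)\,dt,\qquad e=c(k\eta)^{p/2}\mathrm e^{-y/2}Z,\qquad b=c(k\eta)^{p/2}\mathrm e^{y/2}kY .$$

The equations and boundary conditions become the Volterra system

$$Z=1-k^2\!\int_0^\eta\mathrm e^yY\,dt,\qquad Y=\eta^{-p}\!\int_0^\eta t^p\mathrm e^{-y}Z\,dt,$$

$$y=\frac2{K'}\int_0^\eta dt\,\ln\frac\eta t\int(S_E-S_B)\,dk .$$

Since $k\le k_{\max}$ and $\int k^pu_T\,dk<\infty$, this system is a contraction in the supremum norm for small $\eta$. For later times it is a locally Lipschitz differential equation. The solution is therefore unique.

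### 4.3 Power Spectra

It remains to find $R=R_{e,b}$ at late times. We write $P=P_{e,b}$ and use two standard facts about the Hankel transform of order $\nu>-1/2$:

1. It is unitary on $L^2(0,\infty)$. Hence $P$ is the kernel of an orthogonal projection on $L^2(dk)$.
2. The range of this projection consists of the square-integrable functions $l^{\nu+1/2}g(l)$, with $g$ even, entire and of exponential type at most $\eta$ [19].

For $P_b$, the order is $\nu+1$.

The variational formula for $\langle v_k|(1+\mathcal G)^{-1}|v_k\rangle$ reads

$$R(k,k)=\sup_{G\in{\rm ran}\,P}\frac{|G(k)|^2}{\int(1+s)|G|^2dl}. \tag{16}$$

Fix $k>0$ and consider the probability density $\delta_\eta(l)=P(k,l)^2/P(k,k)$. The large-argument form of the Bessel functions gives $P(k,k)/\eta\to1/\pi$. Equation (12) and its transpose give $|P(k,l)|\le C/|k-l|$, uniformly in $\eta$. Thus $\delta_\eta$ concentrates at $l=k$.

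For the upper bound, apply the Cauchy–Schwarz inequality to $G(k)=\int P(k,l)G(l)\,dl$. This gives

$$R(k,k)\le P(k,k)\int\frac{\delta_\eta(l)}{1+s(l)}\,dl .$$

The function $1/(1+s)$ is bounded and continuous on $(0,\infty)$, so $\limsup R(k,k)/\eta\le1/[\pi(1+s(k))]$.

For the lower bound we must control the divergence of $s$ at the origin, where $s(l)\le Cl^{-p-1}$. Take $h(l)=\sin^{2m}(\vartheta l)$, with an integer $m\ge(p+1)/4$ and $\vartheta>0$ chosen so that $h(k)\neq0$. Then $(1+s)h^2$ is bounded and continuous.

By fact 2, $G(l)=h(l)P(k,l)|_{\eta-2m\vartheta}$ is admissible in Eq. (16). It gives

$$R(k,k)\ge\frac{h(k)^2\,P(k,k)|_{\eta-2m\vartheta}}{\int(1+s)h^2\,\delta_{\eta-2m\vartheta}\,dl}=\frac{\eta\,[1+o(1)]}{\pi\,[1+s(k)]}.$$

The two bounds agree. The time averages of $e^2$ and $b^2$ therefore tend to $1/[2(1+s)]$, which is the first formula in Eq. (11). The second follows by integration, since $u_T/k=-N_*\,ds/dk$. This completes the proof of Result I.

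### 4.4 Steep Couplings

Result I neglects the gravity of the electromagnetic field. It is exact in the limit $\Lambda/M_p\to0$ at fixed $p$ and $s$, and applies while $\Omega_{\rm EM}\ll1$. For $\epsilon=1$, the scalar can give up an order-one share of the total energy, and a different limit is needed.

Let the exponential range start at $\eta_0$, with $|q_0|=p\,(aH)_0$ and $p\gg1$. In the full Einstein equations $aH$ decreases. During a time $\tau/|q_0|$, the function $K$ therefore changes by a factor of at most $\mathrm e^{2\tau/p}$.

Measure $k$ and $1/\eta$ in units of $|q_0|$, and the spectra in units of $K_0|q_0|$. The $k$-dependent part of Eq. (2) is a rotation. By Duhamel's formula, the force in Eq. (4) is locally Lipschitz in the history of $q$, with no cutoff on $k$. Finite-energy solutions thus exist locally, are unique, and depend continuously on $K$.

As $p\to\infty$ at fixed rescaled data, the self-gravitating solution consequently converges, on bounded intervals of $\tau$, to the solution with constant $K$. That solution is global, because it conserves

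$$W=\tfrac12Kq^2+\int u\,dk .$$

For $\omega>0$, define

$$\mathsf E=K+\int\frac{S_E\,dk}{k^2+\omega^2},\qquad\mathsf B=K+\int\frac{S_B\,dk}{k^2+\omega^2},\qquad\mathsf X=\int\frac{kS_X\,dk}{k^2+\omega^2}-Kq .$$

For constant $K$, Eqs. (3) and (4) close on these functions:

$$\mathsf E'=-2q\mathsf E-2\mathsf X,\qquad\mathsf B'=2q\mathsf B+2\mathsf X,\qquad\mathsf X'=-\omega^2(\mathsf E-\mathsf B). \tag{17}$$

It follows that

$$\Delta(\omega)=\sqrt{\mathsf E\mathsf B+\mathsf X^2/\omega^2}$$

is conserved for every $\omega$, and is fixed by the initial data.

**Result II.** *Let $K$ be constant. Take initial data of finite energy whose covariance matrix $\begin{pmatrix}S_E&S_X\\S_X&S_B\end{pmatrix}$ is positive definite for almost every $k$. Then the time average of $q^2$ tends to zero. The time averages of $S_E\,dk$ and $S_B\,dk$ both converge weakly to the measure $\mu$ determined by*

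$$\int\frac{d\mu(k)}{k^2+\omega^2}=\Delta(\omega)-K. \tag{18}$$

*As the initial electromagnetic energy tends to zero at fixed $q_0$, this measure tends to the semicircle*

$$\frac{d\mu}{dk}=\frac{2K}\pi\sqrt{q_0^2-k^2},\qquad0<k<|q_0|. \tag{19}$$

To prove this, set $\eta_0=0$. We compare an upper bound on the growth of $\mathcal M(i\omega)$ with an exact solution.

Let $\lambda(k)>0$ be the smallest eigenvalue of the initial covariance matrix. Energy conservation gives $\int\lambda\|\mathcal M(k)\|^2dk\le2W$. Hence $\eta^{-1}\ln\|\mathcal M(k)\|\to0$ locally in measure. This quantity also lies between $0$ and $\sup|q|\le\sqrt{2W/K}$.

In the upper half-plane, $\ln\|\mathcal M(z)\|-\eta\,{\rm Im}\,z$ is subharmonic and bounded above by $\int_0^\eta|q|\,dt$. It is therefore at most the Poisson integral of its boundary values, which are even in $k$. Dominated convergence gives

$$\ln\|\mathcal M(i\omega)\|\le\omega\eta+o(\eta). \tag{20}$$

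At $k=i\omega$, put $b=i\beta$. Equation (2) becomes $e'=-qe+\omega\beta$ and $\beta'=\omega e+q\beta$. The ratio $\xi=\beta/e$ obeys $\xi'=\omega+2q\xi-\omega\xi^2$. By Eq. (17), a positive solution is

$$\xi=\frac{\Delta-\mathsf X/\omega}{\mathsf E}=\frac{\mathsf B}{\Delta+\mathsf X/\omega}.$$

For the corresponding mode,

$$(\ln e\beta)'=\omega\Big(\xi+\frac1\xi\Big)=\big(\ln\sqrt{\mathsf E\mathsf B}\big)'+\omega\Big(\frac\Delta{\mathsf E}+\frac\Delta{\mathsf B}\Big).$$

Both $\mathsf E$ and $\mathsf B$ stay in $[K,K+2W/\omega^2]$. Equation (20) then shows that the limiting time average of $\Delta/\mathsf E+\Delta/\mathsf B$ is at most $2$. On the other hand,

$$\frac\Delta{\mathsf E}+\frac\Delta{\mathsf B}-2=\Delta\big(\mathsf E^{-1/2}-\mathsf B^{-1/2}\big)^2+2\Big(\frac\Delta{\sqrt{\mathsf E\mathsf B}}-1\Big),$$

and both terms on the right are nonnegative. Each must have zero mean. Hence $|\mathsf E-\Delta|$ and $|\mathsf B-\Delta|$ have zero mean.

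The time-averaged spectra have bounded mass, so they have vague limit points. Every such limit satisfies Eq. (18), which determines it uniquely.

At large $\omega$, $\Delta=K+W/\omega^2+o(\omega^{-2})$, so $\mu$ has mass $W$. The electric and magnetic spectra together have mass $2W-Kq^2$. Thus no energy escapes to $k=\infty$, the convergence is weak, and $q^2$ has zero mean.

Finally, for vanishing seeds $\Delta\to K\sqrt{1+q_0^2/\omega^2}$. Equation (19) follows from

$$\int_0^{|q_0|}\frac{\sqrt{q_0^2-k^2}}{k^2+\omega^2}\,dk=\frac\pi2\Big(\sqrt{1+q_0^2/\omega^2}-1\Big).$$

This completes the proof of Result II.

For the self-gravitating field, the limits are taken in the order $p\to\infty$, then $\tau\to\infty$, then weak seeds. The scalar thus turns its kinetic energy into radiation within a vanishing fraction of a Hubble time.

### 4.5 Amplitude of Magnetic Fields

**Saturated regime.** For the seeds $u_T\propto k^{-r}$ of Sec. 3.2, with $r>0$ and $k\ll k_{\max}$, Eq. (11) reduces to

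$$\frac1u=\frac1{u_T}+\frac1{rN_*},\qquad\text{that is,}\qquad u=\frac{rN_*}{1+(k/k_*)^r}.$$

The seed amplitude fixes only $k_*$. Sub-Hubble modes with $k\ll k_*$ reach

$$B_\lambda^2=\frac{8r}\pi\,\Lambda^2H\,\frac ka. \tag{21}$$

The index is $n_B=1/2$, and the amplitude does not depend on the height of the coupling.

The two results agree where they overlap. For $k\ll|q_0|$, Eq. (19) gives $u=2K|q_0|/\pi=pN_*$, which equals $rN_*$ to leading order in $p$.

At $k/a_0=4000H_0$, about $1$ Mpc$^{-1}$, Eq. (21) gives

$$B_\lambda\simeq1.8\times10^{-2}\sqrt r\,\frac{\Lambda}{M_p}\ {\rm G}.$$

A field of $1$ nG corresponds to $\sqrt r\,\Lambda\simeq1.3\times10^{11}$ GeV, which requires a second scalar with $\epsilon\ll1$. The total energy is $N_*\int\ln(1+s)\,dk$. For $r\ge2$ this gives $\Omega_{\rm EM}\lesssim4\times10^{-15}\,k_*/(a_0H_0)$, so the stiff background is undisturbed over a wide range of seed amplitudes.

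**A single-field example.** In the unmodified background of Ref. [8], take

$$f=1+\frac{f_1}{1+\mathrm e^{-8(\varphi-\varphi_1)}}. \tag{22}$$

This coupling satisfies $f\ge1$. It is effectively constant through the contraction and the bounce, and has a flank with $p=4$ between $\eta_1$ and $\eta_2=f_1^{1/4}\eta_1$. Modes with $k\eta_2\gg1$ leave the flank adiabatically.

Equation (9) gives $u_T=9/(4\pi^2k\eta_1^4)$. For $\eta_2^{-1}\ll k\ll\eta_1^{-1}$, the present field is therefore scale invariant:

$$B_\lambda=\frac6\pi H_1^{4/3}H_0^{2/3}. \tag{23}$$

Post-inflationary power-law couplings of this kind were considered in the test-field approximation in Ref. [20].

With $H_1\simeq0.15$ GeV, corresponding to $\varphi_1\simeq-12$, and $f_1\simeq10^{102}$, we obtain $1$ nG from megaparsec to metre scales. The height $f_1$ is comparable to the largest used in Ref. [8]. The energy fraction is greatest today, when $\Omega_{\rm EM}\simeq6\times10^{-10}$. The saturation parameter is

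$$s(k)=4\pi\,\frac{B_\lambda^2}{\rho_0}\,\frac{a_0H_0}k\lesssim10^{-10}$$

for all sub-Hubble modes. Both the geometry and the scalar trajectory are unaffected.

## 5. Discussion

Equation (6) accounts for the main numerical findings of Ref. [8]. It gives the sub-Hubble index $n_B\simeq3$ found there. It also shows that the infrared amplitude depends on the area $L$ of the hump rather than on its shape. In the notation of that paper, the Cauchy peak has the same height as the Gaussian but is narrower by a factor $\alpha_{\rm G}\mathrm e^{-\alpha_{\rm G}^2/2}$. Its area, and hence its field, is exponentially smaller.

The same equation shows that backreaction is not negligible for the Gaussian. A field of $1$ nG at $k/a_0=4000H_0$ with $n_B=3$ reaches the critical density, $B_\lambda\simeq3\times10^{-4}$ G, near $k/a_0=3\times10^5H_0$. The power law continues up to $k\sim1/T$, and Eq. (1) gives

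$$a_0H_0T\sim\mathrm e^{2(\alpha_{\rm G}\beta_{\rm G}-43)}.$$

Every nanogauss solution with $\alpha_{\rm G}\beta_{\rm G}\lesssim34$ therefore carries more energy than the background. Within the range scanned in Ref. [8], this includes all those with $\beta_{\rm G}\lesssim2.2$. The coupling (22) avoids the problem because its spectrum is flat.

Our results have four limitations.

- **Homogeneous scalar.** They are exact for Eqs. (3) and (4), which omit inhomogeneous modes of $\phi$. Once saturation is reached, we have no small parameter controlling those modes for a single gauge field. Assessing them is expected to require three-dimensional simulations [21].
- **Dominant scalar at finite slope.** We have not solved the case $\epsilon\sim1$ at finite $p$ with $\Omega_{\rm EM}\sim1$.
- **No plasma.** As in Ref. [8], there are no charges. If a plasma forms earlier, our late-time spectra apply only to modes that are then inside the Hubble radius, and the megaparsec numbers of Sec. 4.5 do not carry over.
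- **Other constraints.** We have not computed the induced gravitational waves or imposed small-scale observational bounds.

## 6. Conclusions

We have solved the homogeneous backreaction problem for magnetogenesis with an exponential coupling in the stiff era that follows a bounce. In a stiff background, the coupling evolves as a ratio of Bessel-kernel determinants, and the final photon number is a logarithm of its test-field value. Power-law seeds saturate at the field (21), which is independent of the height of the coupling. For steep couplings, a dominant scalar converts its kinetic energy into radiation with the spectrum (18), which becomes a semicircle for weak seeds.

In the background of Ref. [8], the Gaussian coupling is neither required nor, over much of its range, consistent. The monotone coupling (22) gives the same nanogauss amplitude with a scale-invariant spectrum and negligible backreaction.

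The next step is to include scalar inhomogeneities and charged particles. Equations (11) and (18) provide exact benchmarks for such calculations.
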